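# The Onsager–Machlup functional of a hypoelliptic diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the probability that an equiregular Hörmander diffusion stays in a thin tube around a smooth path. The result covers Carnot–Carathéodory tubes on step-two manifolds with arbitrary drift. With horizontal drift it covers Carnot–Carathéodory tubes on all Carnot groups, where we identify the limit of the normalized probability, and ellipsoidal tubes on manifolds of any step. The classical Onsager–Machlup formula fails: the Lagrangian contains an additional "added mass" term produced by the Lie brackets.

## 1. Introduction

### Previous results

For a diffusion $\xi$ with generator $\frac12\Delta+b$ on a Riemannian manifold, Takahashi–Watanabe [TW] and Fujita–Kotani [FK] proved
$$P\Big(\sup_{t\le T}d(\xi_t,\gamma_t)<\varepsilon\Big)\sim C\exp\Big(-\frac{\lambda T}{\varepsilon^2}-\int_0^T\big(\tfrac12|\dot\gamma-b|^2+\tfrac12\operatorname{div}b-\tfrac1{12}\mathrm{Scal}\big)dt\Big).$$
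The integral is the Onsager–Machlup functional. Under Hörmander's condition the best results I know of are the following.

* In step two, Bally and Caramellino [BC] bounded the tube probability below by $\exp(-C\int(\varepsilon^{-2}+|u_t|^2)dt)$, where $u$ is the control of $\gamma$. With Pigato [BCP] they proved an upper bound of the same form with another constant. Pigato [P] treated a planar weak Hörmander case. These bounds leave a gap $e^{C/\varepsilon^2}$.
* For constant paths on Carnot groups, Carfagnini and Gordina [CG2] found the small deviation asymptotics. See [CGT] for small balls of $SU(2)$.
* On the Heisenberg group, [CG1] obtains the functional $\frac12\int|\dot\gamma|^2$ for a semi-metric on paths, which recomputes the Lévy area from the difference of the horizontal projections. Another version of that preprint states a formula for the Carnot–Carathéodory distance. The corollary below shows that for this distance the functional is not $\frac12\int|\dot\gamma|^2$.
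* Functionals are known for degenerate systems of kinetic type whose noise is additive, or becomes so after a change of variables [LG, WCD].

### Setting

Let $M$ be an $n$-manifold with a smooth positive measure $m$ and smooth vector fields $X_1,\dots,X_k$. Let $\mathcal H^j$ be the span of their brackets of length at most $j$. We assume that each $\mathcal H^j$ has constant rank and that $\mathcal H^s=TM$. Vectors in $\mathcal H=\mathcal H^1$ are *horizontal*, with norm $|v|=\min\{|u|:v=\sum u_iX_i\}$. Let $d$ be the Carnot–Carathéodory distance, $|\nabla f|^2=\sum(X_if)^2$ and $\Delta=-\sum X_i^*X_i$.

The diffusion $\xi$ has generator $\frac12\Delta+b$, with $b$ smooth. Every Stratonovich equation driven by the $X_i$ has a generator of this form. **We assume throughout that $s\le2$ or that $b$ is horizontal.** We fix a path
$$\dot\gamma_t=b(\gamma_t)+\sum u_i(t)X_i(\gamma_t),\qquad \gamma_0=\xi_0,$$
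with $u$ smooth on a neighbourhood of $[0,T]$. Only a neighbourhood of the path matters.

The tangent Carnot group $\mathbb G_t$ at $\gamma_t$ has Lie algebra $\bigoplus\mathcal H^j/\mathcal H^{j-1}$, horizontal gradient $\nabla_t$ and sub-Laplacian $\Delta_t$. Near $\gamma_t$ choose a frame $Y^t_1,\dots,Y^t_n$ adapted to the flag $(\mathcal H^j)$, smooth in $t$ and of unit $m$-volume. Let $\omega_j$ be the weight of $Y_j^t$, and put
$$F_t(x)=\exp\Big(\sum x_jY_j^t\Big)\gamma_t,\qquad \delta_\varepsilon y=(\varepsilon^{\omega_j}y_j)_j .$$
The frame identifies $\mathbb G_t$ and its Lie algebra with $\mathbb R^n$. We consider two kinds of tubes, with sections $B_\varepsilon(t)\subset M$ and model sections $\Omega_t\subset\mathbb G_t$.

* **Metric tubes.** $B_\varepsilon(t)=\{d(\gamma_t,\cdot)<\varepsilon\}$, and $\Omega_t$ is the unit Carnot–Carathéodory ball.
* **Ellipsoidal tubes**, the analogues of those in [BC]. $\Omega_t=\{|y|<r\}$ is a Euclidean ball and $B_\varepsilon(t)=F_t\delta_\varepsilon\Omega_t$. We require $\Delta_t|y|^2>0$ on $\{|y|\le r\}$ for all $t$. This holds for all small $r$, and for every $r$ if $s\le2$.

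Let $p_\varepsilon=P(\xi_t\in B_\varepsilon(t)\text{ for all }t\le T)$. Let $\lambda_\varepsilon(t)$ be the first Dirichlet eigenvalue of $-\frac12\Delta$ on $B_\varepsilon(t)$. Let $\hat\lambda_t$ and $\psi_t\geq0$ be the first Dirichlet eigenvalue and the $L^2(dy)$-normalized eigenfunction of $-\frac12\Delta_t$ on $\Omega_t$.

Define a nilpotent linear map $K_t$ of the tangent Lie algebra as follows.

* If $b$ is horizontal, $K_ty=[y,\dot\gamma_t]$.
* If $s\le2$, $K_t$ vanishes on the second layer, and for horizontal fields $X$ it sends $X(\gamma_t)$ to $[X,\,b+\sum u_i(t)X_i](\gamma_t)\bmod\mathcal H$.

The definitions agree when both apply. Regard $K_t$ as a linear vector field and define the **added mass**
$$A_t=\sup_{f\in C^\infty(\mathbb R^n)}\int\big(K_tf-\tfrac12|\nabla_tf|^2\big)\psi_t^2\,dy\in[0,\infty].$$
By duality, $A_t$ is the least kinetic energy $\frac12\int|Z|^2\psi_t^2$ of a horizontal field $Z$ with $\operatorname{div}((Z-K_t)\psi_t^2)=0$. Finally set
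$$S=\int_0^T\Big(\tfrac12|\dot\gamma_t-b(\gamma_t)|^2+\tfrac12\operatorname{div}_mb(\gamma_t)+A_t\Big)dt,\qquad C_\gamma=\psi_0(0)\int\psi_T\,dy .$$

### Results

**Theorem 1.** Suppose that one of the following holds.

* (I) The tube is metric and $s\le2$.
* (II) The tube is ellipsoidal and $s$ is arbitrary.
* (III) The tube is metric and $M$ is a Carnot group of any step, with Haar measure.

Then
$$\lim_{\varepsilon\to0}\ p_\varepsilon\exp\Big(\int_0^T\lambda_\varepsilon(t)\,dt\Big)=C_\gamma\,e^{-S}.$$

**Theorem 2.** $A_t=0$ if and only if $K_t=0$. The function $A_t$ is bounded in cases (I) and (II). It is finite for metric tubes whenever $s\le3$.

**Theorem 3.** For metric tubes on manifolds of any step,
$$\limsup_{\varepsilon\to0} p_\varepsilon e^{\int_0^T\lambda_\varepsilon}\le C_\gamma e^{-S},\qquad \lim_{\varepsilon\to0}\varepsilon^2\log p_\varepsilon=-\int_0^T\hat\lambda_t\,dt .$$

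In the Riemannian case $K_t=0$, and the scalar curvature term is contained in $\lambda_\varepsilon$. For metric tubes on a homogeneous space with invariant measure, $\lambda_\varepsilon$ and $C_\gamma$ do not depend on $\gamma$, so Theorem 1 gives the usual ratio limits.

**Corollary.** On the Heisenberg group there is a constant $0<\mu<\infty$ such that, for every horizontal drift $b$ and smooth horizontal path $\gamma$,
$$\frac{P(\sup_{t\le T}d(\xi_t,\gamma_t)<\varepsilon)}{P(\sup_{t\le T}d(\xi^0_t,0)<\varepsilon)}\to\exp\Big(-\frac12\int_0^T\big(|\dot\gamma-b|^2+\operatorname{div}b+\mu|\dot\gamma|^2\big)dt\Big).$$
Here $\xi^0$ is the driftless process started at $0$.

Indeed, $A_t$ is a rotation-invariant quadratic form in $\dot\gamma_t$, finite and positive definite by Theorem 2. In particular, for a left-invariant horizontal drift, the most probable path has velocity $b/(1+\mu)$: it lags behind the drift.

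**Scope.** Unlike [BC, BCP], we assume constant rank and smooth autonomous coefficients, and our results are asymptotic. For metric tubes I do not prove equality in the first assertion of Theorem 3 outside cases (I) and (III), nor finiteness of $A_t$ when $s\ge4$.

**Method.** We estimate the norm of the killed propagator from both sides. The upper bound uses Davies' exponential weights [D]. The lower bound is a time-dependent version of Holland's symmetrization [Ho]. To make the two match we need boundary regularity of ground states in non-smooth balls. For this we adapt Savaré's use of admissible translations [Sa] to the subelliptic setting.

## 2. Blow-up along the path

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_a$ for the Euclidean Sobolev norm of $H^a(\mathbb R^n)$. Functions on domains are extended by zero. Constants are independent of $t$ and of small $\varepsilon$.

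In the coordinates $(t,y)$ given by $q=F_t(\delta_\varepsilon y)$, write $X_i$, $\partial_t+b$ and $m$ respectively as
$$\varepsilon^{-1}X_i^{\varepsilon,t},\qquad \partial_t+\varepsilon^{-1}V^{\varepsilon,t},\qquad \varepsilon^{\sum\omega_j}m^{\varepsilon,t}dy .$$
Let $v^L,v^R$ be the left- and right-invariant fields on $\mathbb G_t$ with value $v$ at $0$.

**Lemma 4.** On bounded sets of $y$, the objects $X_i^{\varepsilon,t},V^{\varepsilon,t},m^{\varepsilon,t}$ extend smoothly to $\varepsilon=0$, with
$$X_i^{0,t}=X_i(\gamma_t)^L,\qquad m^{0,t}=1,\qquad V^{0,t}=K_t-(\dot\gamma_t-b(\gamma_t))^L .$$

*Proof.* Give $x^\alpha\partial_j$ the degree $\sum\alpha_i\omega_i-\omega_j$. If the Taylor series of a field $Z$ has only terms of degree $\ge-1$, then $\varepsilon\delta_\varepsilon^*Z$ extends smoothly to $\varepsilon=0$, where it equals the part of degree $-1$. Exponential coordinates are privileged, and in them a horizontal field has this property with left-invariant limit [Be, J]. It remains to treat the field with components $(\partial_t+b)x_j$, where $x=F_t^{-1}(q)$.

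Let $s\le2$ and $B=b+\sum u_iX_i$. The field with components $(\partial_t+B)x_j$ vanishes at $0$, because $x(t,\gamma_t)=0$. So it has degree $\ge-1$. For $X$ horizontal and $\omega_j=2$,
$$X(\partial_t+B)x_j=(\partial_t+B)Xx_j+[X,B]x_j .$$
The first term on the right vanishes along $\gamma$, since $Xx_j$ does. Hence the part of degree $-1$ is $K_t$. Subtracting $\sum u_iX_i$ gives the claim.

Now let $b$ be horizontal. Write $x=\Theta^t(\gamma_t,q)$, where $\Theta^t(p,\cdot)$ are the exponential coordinates at $p$ for the frame $Y^t$. Differentiating the frame in $t$ gives a field of degree $\ge0$, since every $\Theta_j^t(p,\cdot)$ vanishes at $p$ to weighted order $\omega_j$. To differentiate in $p$ along $v=\dot\gamma_t$, use $\Theta^t(p,q)=-\Theta^t(q,p)$ and the expansion of horizontal fields in the chart at $q$, which depends smoothly on $q$. This gives a field of degree $\geq-1$ with leading part $-v^L(-x)=-v^R(x)$. Thus $V^{0,t}=b(\gamma_t)^L-v^R$. Finally, $v^L(y)-v^R(y)=[y,v]$ in exponential coordinates. ∎

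Identify $L^2(m)$ unitarily with $L^2(dy)$, multiplying by the square root of the density. Then $\varepsilon X_i$ becomes
$$P_i=X_i^{\varepsilon,t}-\tfrac12X_i^{\varepsilon,t}\log m^{\varepsilon,t}.$$
We cut off all coefficients outside a large ball. The section $B_\varepsilon(t)$ becomes $\Omega^{\varepsilon,t}=\{N^{\varepsilon,t}<1\}$. Here $N^{\varepsilon,t}(y)=\varepsilon^{-1}d(\gamma_t,F_t\delta_\varepsilon y)$ for metric tubes, and $N^{\varepsilon,t}$ is the homogeneous gauge of $\{|y|<r\}$ for ellipsoidal ones.

We use the following known facts.

* **(F1)** [Be, J] The sets $\Omega^{\varepsilon,t}$ are uniformly bounded, and $N$ is jointly continuous up to $\varepsilon=0$. The limit $N^{0,t}$ is the homogeneous gauge of $\Omega_t$.
* **(F2)** [Hö, RS] There is $\sigma\in(0,1)$ such that $\|w\|_{a+\sigma}\le C_a(\sum\|P_iw\|_a+\|w\|_a)$ for $a\geq0$ and $w$ supported in a fixed ball. One may take $\sigma=\frac12$ if $s\le2$, and $\sigma=\frac13$ on a Carnot group of step three.
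* **(F3)** [Hö, Bo] The Kolmogorov equations are hypoelliptic, and the strong maximum principle holds. Interior estimates are uniform over compact smooth families of Hörmander operators.
* **(F4)** (Agrachev–Lee [AL]; see also [FR, Prop. 4.2].) If $s\le2$, then $d^2$ is locally Lipschitz in charts on $M\times M$, including at the diagonal.

Put $E(w)=\frac12\sum\|P_iw\|^2$, and let $\mathcal D$ be the form closure of $C_c^\infty(\Omega^{\varepsilon,t})$. Let $\lambda=\varepsilon^2\lambda_\varepsilon(t)$ be the lowest eigenvalue and $\psi\ge0$ a normalized ground state. We attach superscripts $\varepsilon,t$ when needed. At $\varepsilon=0$ these are $\hat\lambda_t$ and $\psi_t$. For functions of $y$, $\nabla$ means $(X_i^{\varepsilon,t})_i$.

**Lemma 5.** (a) Let $(\varepsilon_j,t_j)\to(0,t)$, and let $w_j\in\mathcal D^{\varepsilon_j,t_j}$ have bounded norm and energy. Then a subsequence converges in $L^2$, and weakly in $H^\sigma$, to some $w\in\mathcal D^{0,t}$ with $E^{0,t}(w)\le\liminf E^{\varepsilon_j,t_j}(w_j)$.

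(b) Uniformly in $t$, $\lambda^{\varepsilon,t}\to\hat\lambda_t>0$ and $\psi^{\varepsilon,t}\to\psi_t$ in $L^2$. The limits are continuous in $t$. For $w\in\mathcal D$,
$$c\|w\|_\sigma^2\le E(w),\qquad\text{and}\qquad cE(w)\le E(w)-\lambda\|w\|^2\ \text{ if }w\perp\psi. \tag{1}$$

*Proof.* Compactness follows from (F2), and semicontinuity from weak convergence of $P_iw_j$. By (F1), $w$ vanishes where $N^{0,t}>1$. For $\rho>1$, the function $w\circ\delta_\rho$ has compact support in $\Omega_t$, so it lies in $\mathcal D^{0,t}$ by Friedrichs' lemma. Letting $\rho\downarrow1$ proves (a).

Conversely, each function in $C_c^\infty(\Omega_t)$ eventually lies in $\mathcal D^{\varepsilon_j,t_j}$, and its energies converge. By min–max, the first two eigenvalues converge. The set $\Omega_t$ is connected, so by (F3) $\hat\lambda_t$ is simple and $\psi_t$ is smooth and positive in $\Omega_t$. The argument allows $\varepsilon_j=0$, and (b) follows by compactness of $[0,T]$. ∎

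We record some consequences. If $\varphi\in\mathcal D$ is nonnegative of norm one, the component of $\varphi-\psi$ along $\psi$ is no longer than its orthogonal component. Hence (1) gives
$$E(\varphi-\psi)\le C(E(\varphi)-\lambda). \tag{2}$$
For smooth $f$ put $\bar f=\int f\psi^2$ and $w_f=(f-\bar f)\psi\perp\psi$. Testing the eigenvalue equation with $(f-\bar f)^2\psi$ gives
$$E(w_f)-\lambda\|w_f\|^2=\tfrac12\|\psi\nabla f\|^2,\qquad\text{so}\qquad E(w_f)\le C\|\psi\nabla f\|^2. \tag{3}$$
For every $\varphi$ of norm one,
$$\int f(\varphi^2-\psi^2)=2\langle\varphi,w_f\rangle+\int(f-\bar f)(\varphi-\psi)^2. \tag{4}$$

Define
$$Q^\varepsilon(t)=\sup_f\int\big(V^{\varepsilon,t}f-\tfrac12|\nabla f|^2\big)(\psi^{\varepsilon,t})^2 .$$
Scaling $f$ shows that $|\int(Vf)\psi^2|\le\sqrt{2Q^\varepsilon}\,\|\psi\nabla f\|$ when $Q^\varepsilon<\infty$.

At $\varepsilon=0$, let $\ell$ be the linear function of the first layer with $\nabla_t\ell=(\dot\gamma_t-b)^L$. Then $K_t\ell=0$, and replacing $f$ by $f-\ell$ gives
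$$Q^0(t)=\tfrac12|\dot\gamma_t-b(\gamma_t)|^2+A_t. \tag{5}$$

## 3. Two variational bounds

We may modify the data away from $\gamma$, adding vector fields that vanish near it, so that $M$ is compact and Hörmander's condition holds everywhere. For $\mathcal O\subset[0,T]\times M$ define an operator on $L^2(m)$ by
$$U_{\mathcal O}g(q)=\mathbb E_q\big[g(\xi_T);\ (t,\xi_t)\in\mathcal O\text{ for all }t\le T\big].$$
For smooth $\theta(t,q)$ put $\mathcal J\theta=(\partial_t+b)\theta+\frac12|\nabla\theta|^2$.

**Lemma 6.** (a) Let $\mathcal O$ be open. Let $\Lambda(t)$ be the bottom of the Dirichlet spectrum of $-\frac12\Delta+\frac12\operatorname{div}b-\mathcal J\theta$ on the section $\mathcal O_t$. Then
$$\|e^{-\theta_0}U_{\mathcal O}e^{\theta_T}\|\le e^{-\int_0^T\Lambda}.$$

(b) Let $\mathcal C$ be compact. Let $\varphi_t$ be a measurable family of unit vectors in $L^2(m)$, with bounded energy and vanishing off $\mathcal C_t$. Suppose that for all smooth $\theta$,
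$$\Big[\int\theta\varphi^2dm\Big]_0^T-\int_0^T\!\!\int(\mathcal J\theta)\varphi^2\,dm\,dt\le\alpha. \tag{6}$$
Then
$$\log\|U_{\mathcal C}\|\ge-\alpha-\tfrac12\int_0^T\!\!\int\big(|\nabla\varphi|^2+\varphi^2\operatorname{div}b\big)\,dm\,dt .$$

*Proof.* Given a compact $\mathcal C$, take a smooth $W\ge0$ with zero set $\mathcal C$. Let $U_l$ be the Feynman–Kac operator with potential $lW$. Its kernel is dominated by the bounded heat kernel and decreases to that of $U_{\mathcal C}$ as $l\to\infty$. So $U_l\to U_{\mathcal C}$ in norm. By (F3), $U_l$ and $U_l^*$ map $L^2$ into $C^\infty$. For smooth $g$ we have $U_lg=z(0)$, where $z$ is the smooth solution of
$$(\partial_t+b+\tfrac12\Delta)z=lWz,\qquad z(T)=g .$$

(a) Take $\mathcal C\subset\mathcal O$ and $w=e^{-\theta}z$. Integration by parts gives
$$\tfrac12\tfrac d{dt}\|w\|^2=\int\Big(\tfrac12|\nabla w|^2+\big(lW+\tfrac12\operatorname{div}b-\mathcal J\theta\big)w^2\Big)dm\ge\Lambda_l(t)\|w\|^2,$$
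where $\Lambda_l(t)$ is the lowest eigenvalue of this form on $M$. Thus $\|e^{-\theta_0}U_le^{\theta_T}\|\le e^{-\int\Lambda_l}$.

If the increasing sequence $\Lambda_l(t)$ is bounded, its minimizers have a subsequential $L^2$ limit of finite energy supported in $\mathcal C_t$. This limit lies in the Dirichlet form domain of $\mathcal O_t$. So in all cases $\lim_l\Lambda_l(t)\ge\Lambda(t)$. Apply monotone convergence, and then exhaust $\mathcal O$ by compact sets.

(b) Let $\beta>\|U_l\|$ and $g=\sum_{j\ge0}\beta^{-2j}(U_l^*U_l)^j1$. Then $g=1+\beta^{-2}U_l^*U_lg$, so $g$ is smooth and positive. With $z$ as above, solve the forward equation
$$(\partial_t+b-\tfrac12\Delta)z^*=-(\operatorname{div}b+lW)z^*,\qquad z^*(0)=z(0).$$
Both solutions are smooth and positive, and $z^*(T)=U_l^*U_lg\le\beta^2g$.

Put $\theta=\frac12\log(z/z^*)$ and $\eta=\frac12\log(zz^*)$. Then $\theta_0=0$ and $\theta_T\ge-\log\beta$. The two equations give
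$$\mathcal J\theta=lW+\tfrac12\operatorname{div}b-\tfrac12\Delta\eta-\tfrac12|\nabla\eta|^2 .$$
We have $W\varphi^2=0$ and
$$-\tfrac12\int(\Delta\eta+|\nabla\eta|^2)\varphi^2=\int\big(\varphi\nabla\varphi\cdot\nabla\eta-\tfrac12\varphi^2|\nabla\eta|^2\big)\le\tfrac12\int|\nabla\varphi|^2 .$$
So (6) gives $-\log\beta\le\alpha+\frac12\iint(|\nabla\varphi|^2+\varphi^2\operatorname{div}b)$. Let $\beta\downarrow\|U_l\|$, and then $l\to\infty$. ∎

## 4. From the operator norm to the probability

Let $\mathcal O_\varepsilon$ be the open tube, and put $\tilde U_\varepsilon=e^{\int_0^T\lambda_\varepsilon}U_{\mathcal O_\varepsilon}$. Lemma 6(a) with $\theta=0$ gives $\|\tilde U_\varepsilon\|\le C$. The same bound holds on any subinterval of $[0,T]$.

**Lemma 7.** $p_\varepsilon e^{\int_0^T\lambda_\varepsilon}-C_\gamma\|\tilde U_\varepsilon\|\to0$.

*Proof.* Consider the process in the $y$-coordinates on $[t_\varepsilon,t_\varepsilon+\varepsilon^2\tau]$, with time rescaled by $\varepsilon^2$, where $t_\varepsilon\to t$. By Lemma 4 it converges in law to Brownian motion on $\mathbb G_t$.

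For all but countably many $\tau$, the maximum of $N^{0,t}$ along this Brownian motion on $[0,\tau]$ has no atom at $1$. This holds for the starting point $0$ and for almost every starting point. To see it, rescale to $\tau=1$ and use that a σ-finite measure charges only countably many disjoint sets. For such $\tau$ and such starting points, (F1) shows that the killed laws at time $\tau$ converge weakly.

The killed densities are dominated by those of the process killed outside a larger ball, so they are uniformly bounded by (F3). They are also equicontinuous on compact subsets of $\Omega_t$, again by (F3). Hence they converge in $L^2$. By dominated convergence in the starting point, the killed propagators converge in Hilbert–Schmidt norm.

Now factor $\tilde U_\varepsilon=U^{(1)}U^{(2)}U^{(3)}$ into normalized propagators, cutting at the times $\varepsilon^2\tau$ and $T-\varepsilon^2\tau$. Let $a_\varepsilon$ be the similarly normalized killed density at time $\varepsilon^2\tau$ of the process started at $y=0$. The convergence just proved and the spectral gap give
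$$U^{(1)}\approx\psi_0\otimes\psi_0,\qquad U^{(3)}\approx\psi_T\otimes\psi_T,\qquad a_\varepsilon\approx\psi_0(0)\psi_0 .$$
Here $\approx$ means an error of norm at most $Ce^{-c\tau}+o(1)$ as $\varepsilon\to0$.

Put $c_\varepsilon=\langle\psi_0,U^{(2)}\psi_T\rangle\ge0$. Since $\|U^{(2)}\|\le C$, we obtain $\|\tilde U_\varepsilon\|\approx c_\varepsilon$ and
$$p_\varepsilon e^{\int\lambda_\varepsilon}=(1+O(\varepsilon))\langle a_\varepsilon,U^{(2)}U^{(3)}1\rangle\approx C_\gamma c_\varepsilon .$$
Let $\varepsilon\to0$, and then $\tau\to\infty$. ∎

## 5. The upper bound and Theorem 3

Fix a smooth $f(t,y)$, and apply Lemma 6(a) with $\theta=-\varepsilon f$ near the tube. By Lemma 4, on the tube
$$\Phi:=\tfrac12\operatorname{div}b-\mathcal J\theta=\tfrac12\operatorname{div}b(\gamma_t)+V^{0,t}f-\tfrac12|\nabla_tf|^2+O(\varepsilon).$$
Let $w\in\mathcal D$ have norm one, and let $w'$ be its component orthogonal to $\psi$. By (1),
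$$\varepsilon^{-2}(E(w)-\lambda)+\int\Phi w^2\ge c\varepsilon^{-2}\|w'\|^2+\int\Phi\psi^2-C_f\|w'\|\ge\int\Phi\psi^2-C_f'\varepsilon^2 .$$
So $\Lambda(t)\ge\lambda_\varepsilon(t)+\int\Phi\psi^2-O(\varepsilon^2)$. Lemma 5 now gives
$$\limsup_{\varepsilon\to0}\log\|\tilde U_\varepsilon\|\le-\int_0^T\big(\tfrac12\operatorname{div}b(\gamma_t)+q_t(f(t,\cdot))\big)dt,$$
where $q_t(f)=\int(V^{0,t}f-\frac12|\nabla_tf|^2)\psi_t^2$.

The functional $q_t(f)$ is continuous in $t$ and concave in $f$. Take a sequence $f_1=0,f_2,\dots$ of smooth functions that is $C^1$-dense on a large ball. By concavity, a partition of unity in $t$ yields a smooth $f$ with $q_t(f(t,\cdot))\ge\max_{j\le J}q_t(f_j)-1/J$. Let $J\to\infty$. Monotone convergence and (5) give
$$\limsup_{\varepsilon\to0}\|\tilde U_\varepsilon\|\le e^{-S}. \tag{7}$$
With Lemmas 5 and 7, this proves all the upper bounds in Theorems 1 and 3.

For the lower bound in Theorem 3, fix a Euclidean ball $O\ni0$ whose closure lies in every $\Omega_t$. Brownian motion on $\mathbb G_t$ started at $y\in\bar O$ stays in $\Omega_t$ until time $\tau$ and ends in $O$ with probability
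$$e^{-\tau\hat\lambda_t}\Big(\psi_t(y)\int_O\psi_t+O(e^{-c\tau})\Big).$$
By Lemma 5 and (F3), this is at least $2c_0e^{-\tau\hat\lambda_t}$ for all large $\tau$, with $c_0>0$ independent of $t,y,\tau$.

Fix such a $\tau$. The event is open. So the convergence in law of Section 4 and compactness in $(t,y)$ give the bound $c_0e^{-\tau\hat\lambda_t}$ for the rescaled process in its tube, for all small $\varepsilon$. The Markov property over $\lceil T/(\tau\varepsilon^2)\rceil$ blocks yields
$$\liminf_{\varepsilon\to0}\varepsilon^2\log p_\varepsilon\ge-\int_0^T\hat\lambda_t\,dt+\frac T\tau\log c_0 .$$
Let $\tau\to\infty$. Theorem 3 is proved. ∎

## 6. The lower bound in Theorem 1

The following estimates are proved in Section 7.

**Proposition 8.** In cases (I) and (II) there is $a>\max(\frac12,1-\sigma)$ with the following property. For small $\varepsilon>0$, write $\psi=\psi^{\varepsilon,t}$ and $\psi'=\psi^{\varepsilon,t'}$. Then

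* (R1) $\|\psi\|_a\le C$;
* (R2) $\|\psi'-\psi\|\le C|t-t'|^{3/5}$;
* (R3) $|\langle\psi',w\rangle|\le C|t-t'|\,E^{\varepsilon,t}(w)^{1/2}$ for all $w\in\mathcal D^{\varepsilon,t}$ with $w\perp\psi$.

**Cases (I) and (II).** Put $\zeta^\varepsilon=-2V\psi-\psi\operatorname{div}V$, with the Lebesgue divergence. By (R1), Lemma 5 and interpolation, $\zeta^\varepsilon$ is bounded in $H^{-\sigma}$ and converges there to $\zeta^0$. Integration by parts gives $\int(Vf)\psi^2=\langle\zeta^\varepsilon,w_f\rangle$; this is legitimate because $\psi\in H^{1/2}$. By (3),
$$Q^\varepsilon(t)\le\sup\big\{\langle\zeta^\varepsilon,w\rangle-E(w)+\lambda\|w\|^2:\ w\in\mathcal D,\ w\perp\psi\big\}.$$
Equality holds at $\varepsilon=0$, because the functions $f\psi_t$ include $C_c^\infty(\Omega_t)$. By (1), the supremum is bounded and near-maximizers have bounded energy. Lemma 5(a) therefore gives
$$Q^\varepsilon(t)\le C\quad(\varepsilon\ge0),\qquad\limsup_{\varepsilon\to0}Q^\varepsilon(t)\le Q^0(t). \tag{8}$$

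Apply Lemma 6(b) to the closed tube, with $\varphi_t$ the ground state of $B_\varepsilon(t)$. Write an arbitrary smooth $\theta$ as $-\varepsilon f(t,y)$, and set $I(t)=\int f\psi^2dy$. By (3), (4), (R2) and (R3), $I$ is Lipschitz and
$$\Big|I'(t)-\int(\partial_tf)\psi^2\Big|\le C\|\psi\nabla f\|\quad\text{for a.e. }t.$$
The constant does not depend on $f$, because the last term of (4) is $O(|t-t'|^{6/5})$ and does not contribute to the derivative. Hence
$$\begin{aligned}\frac d{dt}\int\theta\varphi^2dm-\int(\mathcal J\theta)\varphi^2dm&\le C\varepsilon\|\psi\nabla f\|+\int\big(Vf-\tfrac12|\nabla f|^2\big)\psi^2\\&\le\tfrac12\big(\sqrt{2Q^\varepsilon(t)}+C\varepsilon\big)^2 .\end{aligned} \tag{9}$$
By (8) and Fatou's lemma, (6) holds with constants $\alpha_\varepsilon$ such that $\limsup\alpha_\varepsilon\le\int_0^TQ^0$.

**Case (III).** By (7) we may assume $\int Q^0<\infty$. Use a fixed left-invariant graded frame. Then $\psi$ and $\nabla$ do not depend on $(\varepsilon,t)$, and $V^{\varepsilon,t}-V^{0,t}$ is horizontal of size $O(\varepsilon)$. So the final bound in (9) holds with $Q^0$ in place of $Q^\varepsilon$, and again $\limsup\alpha_\varepsilon\le\int Q^0$.

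**Conclusion.** Since $\frac12\int|\nabla\varphi_t|^2dm=\lambda_\varepsilon(t)$, Lemma 6(b) and (5) give
$$\liminf_{\varepsilon\to0}e^{\int\lambda_\varepsilon}\|U_{\overline{\mathcal O_\varepsilon}}\|\ge e^{-S}.$$
For $\varepsilon'<\varepsilon$ we have $\overline{\mathcal O_{\varepsilon'}}\subset\mathcal O_\varepsilon$, and $\lambda_{\varepsilon'}(t)\downarrow\lambda_\varepsilon(t)$ as $\varepsilon'\uparrow\varepsilon$. Thus $\liminf\|\tilde U_\varepsilon\|\ge e^{-S}$ as well. Together with (7) and Lemma 7, this proves Theorem 1. ∎

## 7. Proof of Proposition 8

Fix a small $\varepsilon>0$. Unprimed objects refer to time $t$ and primed ones to time $t'$. It suffices to treat small $|t-t'|$.

### 7.1. Metric tubes in step two

Here $\sigma=\frac12$, and we prove the proposition with $a=\frac34$.

**Step 1: geometry of the balls.** The function $\Gamma=N^2$ is Lipschitz in $(\varepsilon,t,y)$ for bounded $y$.

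For the variable $y$, use the frame $\varepsilon^{\omega_j}Y_j^t$, which converges smoothly to a frame in the $y$-coordinates. The derivative of $\varepsilon^{-2}d(\gamma_t,\cdot)^2$ along $\varepsilon Y_j^t$, for $\omega_j=1$, is bounded by the triangle inequality. Its derivative along $\varepsilon^2Y_j^t$, for $\omega_j=2$, is bounded by (F4).

For the parameters, take a minimizing control from $0$ to $y$ for the fields $X_i^{\varepsilon,t}$, and use it with the fields $X_i^{\varepsilon',t'}$. By Gronwall's lemma the endpoint moves by $O(|\varepsilon-\varepsilon'|+|t-t'|)$. The Lipschitz bound in $y$ and symmetry finish the argument.

In particular, for $1\le\rho\le2$,
$$\Gamma^{\varepsilon,t}(\delta_\rho y)=\rho^2\,\Gamma^{\rho\varepsilon,t}(y)\ge\rho^2\big(\Gamma^{\varepsilon,t}(y)-C\varepsilon(\rho-1)\big). \tag{10}$$

**Step 2: an inward mollifier.** Let $D$ be a smooth compactly supported field equal to $\sum\omega_jy_j\partial_j$ on a large ball. Let $\chi\ge0$ be a standard mollifier. Put
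$$J_h\varphi(y)=\int\chi(z)\,\varphi\big(y+h\kappa D(y)+hz\big)\,dz .$$
Suppose that $|t-t'|\le h$ and that $y$, in this ball, satisfies $\Gamma'(y)\ge1-h$. By Step 1 and (10), the value of $\Gamma$ at the argument of $\varphi$ is at least
$$(1+\kappa h)^2(1-Ch-C\varepsilon\kappa h)-Ch-C\kappa^2h^2 .$$
Fix $\kappa$ large. For small $\varepsilon$ and $h$ this exceeds $1$. Therefore
$$J_h\mathcal D\subset C_c^\infty(\Omega^{\varepsilon,t'})\qquad\text{whenever }|t-t'|\le h. \tag{11}$$

A change of variables gives $\|J_h\varphi\|\le(1+Ch)\|\varphi\|$. Consequently
$$\|\varphi-J_h\varphi\|^2\le2\langle\varphi,\varphi-J_h\varphi\rangle+Ch\|\varphi\|^2. \tag{12}$$

The operator $J_h$ has symbol $p(y,h\eta)$, where $p(y,\eta)=e^{i\kappa D(y)\cdot\eta}\hat\chi(\eta)$ is Schwartz in $\eta$ and $p(y,0)=1$. So for $0\le\beta\le1$, the symbols $h^{-\beta}(1-p(y,h\eta))$ and $h^{1-\beta}p(y,h\eta)$ are bounded in $S^\beta_{1,0}$ and $S^{\beta-1}_{1,0}$ respectively.

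Put $R_i=P_i'J_h-J_hP_i=[P_i,J_h-1]+(P_i'-P_i)J_h$. The standard pseudodifferential calculus gives, for real $r$, $0\le\beta\le1$ and $|t-t'|\le h$,
$$\|(1-J_h)\varphi\|_{r-\beta}+\|R_i\varphi\|_{r-\beta}\le C_rh^\beta\|\varphi\|_r. \tag{13}$$

We also need a converse:

(∗) If $\|\varphi\|\le C$ and $\|\varphi-J_h\varphi\|\le Ch^\beta$ for all small $h$, then $\|\varphi\|_r\le C_r$ for $0\le r<\beta$.

Indeed, $J_h\varphi-J_{h/2}\varphi$ is $O(h^\beta)$ in $L^2$ and $O(h^{-l})$ in $H^l$. It is therefore $O(h^{\beta(1-r/l)-r})$ in $H^r$. For large $l$ this is summable over dyadic $h$.

**Step 3: regularity up to the boundary.** Let $G$ be the Green operator on $L^2(\mathbb R^n)$. Thus $\varphi=Gg\in\mathcal D$ satisfies $E(\varphi,w)=\langle g,w\rangle$ for all $w\in\mathcal D$. Put $\varphi_i=P_i\varphi$. We claim that
$$\|\varphi\|_{3/4}+\sum\|\varphi_i\|_{1/4}\le C\|g\|_{1/2}. \tag{14}$$

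Assume $\|g\|_{1/2}\le1$. By (1), $\|\varphi\|_{1/2}+\sum\|\varphi_i\|\le C$. By (11) with $t'=t$, we may test the equation with $\varphi-J_h\varphi$. This gives
$$\sum\langle\varphi_i,\varphi_i-J_h\varphi_i\rangle=2\langle g,(1-J_h)\varphi\rangle+\sum\langle\varphi_i,R_i\varphi\rangle .$$
Suppose that $\|\varphi_i\|_r$ and $\|\varphi\|_{r+1/2}$ are bounded for some $0\le r\le\frac14$. By (13), the right side is $O(h+h^{2r+1/2})$. By (12), $\|\varphi_i-J_h\varphi_i\|\le Ch^{r+1/4}$. By (∗) and (F2), $\|\varphi_i\|_{\tilde r}$ and $\|\varphi\|_{\tilde r+1/2}$ are bounded for every $0\le\tilde r<r+\frac14$.

The two iterations $0\to\frac15\to\frac14$ prove (14). Taking $g=\lambda\psi$ gives (R1).

**Step 4: dependence on $t$.** Keep $g$ and $\varphi$ as above, and let $h=|t-t'|$. We have $P_i'J_h\varphi=J_h\varphi_i+R_i\varphi$. By (13) and (14),
$$\|J_h\varphi_i\|_{1/4}\le C,\qquad\|R_i\varphi\|_{-1/4}\le Ch,\qquad\|R_i\varphi\|^2\le Ch .$$
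Hence $E'(J_h\varphi)\le E(\varphi)+Ch$. By (11) and the Dirichlet principle,
$$\langle g,G'g\rangle\ge2\langle g,J_h\varphi\rangle-E'(J_h\varphi)\ge\langle g,Gg\rangle-Ch .$$
Exchange $t$ and $t'$, and polarize. This gives the first of the bounds
$$\|(G'-G)g\|_{-1/2}\le Ch\|g\|_{1/2},\qquad\|(G'-G)g\|\le Ch^{3/5}\|g\|_{1/2}. \tag{15}$$
The second follows by interpolating the first with (14).

The top eigenvalues of $G$ and $G'$ are $1/\lambda$ and $1/\lambda'$. By the first bound they differ by $O(h)$. By the second, $\|(G-1/\lambda)\psi'\|\le Ch^{3/5}$. The spectral gap and the nonnegativity of $\psi,\psi'$ give (R2).

Finally, for $w\in\mathcal D$ with $w\perp\psi$, put $g=(1/\lambda-G)^{-1}w$. The gap gives $\|g\|_{1/2}^2\le CE(g)\le CE(w)$. Moreover
$$\langle\psi',w\rangle=\big\langle\psi',(1/\lambda-1/\lambda'+G'-G)g\big\rangle .$$
So (15) gives (R3). ∎

### 7.2. Ellipsoidal tubes in any step

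Now $\Omega=\{|y|<r\}$ is fixed, and we prove the proposition with $a=1$.

**Step 1: a Euclidean gradient bound.** Let $\mathsf H=\frac12\sum P_i^*P_i$ and $\mathsf H_\nu=\mathsf H-\nu\sum\partial_j^2$ for $0<\nu\le1$. Let $\phi$ be the normalized Dirichlet ground state of $\mathsf H_\nu$. It is smooth on $\bar\Omega$, and its eigenvalue $\lambda^{(\nu)}$ is bounded. Moser iteration, using (F2) and the Sobolev embedding of $H^\sigma$, gives $0\le\phi\le C$ uniformly in $\nu$.

Let $L$ be $-\mathsf H_\nu$ with its zeroth-order term removed. Then $L\phi\ge-C$. By the assumption on $r$, we have $L|y|^2\ge c>0$ on $\bar\Omega$ for small $\varepsilon$. The maximum principle gives $\phi\le C(r^2-|y|^2)$. Hence $|\partial_j\phi|\le C_1$ on $\partial\Omega$.

Put $g=\partial_j\phi$ and $w=\operatorname{sign}(g)(|g|-C_1)_+\in H_0^1(\Omega)$. Then
$$\mathsf H_\nu g=\lambda^{(\nu)}g+[\mathsf H,\partial_j]\phi,\qquad[\mathsf H,\partial_j]=\sum P_i^*Z_i+Z_0,$$
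where the $Z_i$ are first-order operators with uniformly bounded coefficients. Test this equation with $w$. The gradients of $g$ and $w$ agree where $w\ne0$, and the term containing $\nu$ is nonnegative. We obtain $E(w)\le C\|\phi\|_1^2$, so $\|w\|_\sigma\le C\|\phi\|_1$.

Also $\|w\|_{-1}\le\|g\|_{-1}+\|g-w\|\le C$. Interpolating and summing over $j$,
$$\|\phi\|_1\le C+C\|\phi\|_1^{1/(1+\sigma)},$$
so $\|\phi\|_1\le C$. As $\nu\to0$ we have $\lambda^{(\nu)}\to\lambda$, and $\phi\to\psi$ by (2). Thus $\psi\in H_0^1(\Omega)$ and (R1) holds.

**Step 2: dependence on $t$.** Write $P_i'=P_i+hZ_i$, with $h=|t-t'|$ and new first-order operators $Z_i$ whose coefficients are uniformly smooth. The operator $Z_i^*P_i-P_i^*Z_i$ has order one. So for $\varphi,w\in H_0^1(\Omega)$,
$$|(E'-E)(\varphi,w)|\le C\|\varphi\|_1\big(hE(w)^{1/2}+h^2\|w\|_1\big).$$
Taking $\varphi=w=\psi$, and then exchanging $t$ and $t'$, gives $|\lambda-\lambda'|\le Ch$.

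For $e=\psi'-\psi$, the two eigenvalue equations give
$$E(\psi')-\lambda=(E-E')(\psi',e)+(\lambda'-\lambda)\langle\psi',e\rangle\le ChE(e)^{1/2}+Ch^2 .$$
By (2), $E(e)\le Ch^2$. This implies (R2) and (R3). ∎

## 8. Proof of Theorem 2

If $K_t=0$ then $A_t=0$. Conversely, if $A_t=0$, then $\int(K_tf)\psi_t^2=0$ for every $f$. So the flow $e^{\tau K_t}$ preserves $\psi_t^2dy$ and its compact support. The orbits are polynomial in $\tau$, so those starting in $\Omega_t$ are constant. Hence $K_t=0$.

Boundedness in cases (I) and (II) follows from (5) and (8).

It remains to treat the metric ball in a tangent group of step three. We drop the index $t$. Here $K=v^L-v^R$, and we may assume $|v|\le1$. Since $v^L$ is horizontal, it suffices to prove
$$\Big|\int(v^Rf)\psi^2\Big|\le C\|\psi\nabla f\|. \tag{16}$$

Let $\mathsf T_h\varphi(y)=\varphi(\exp(hv)\cdot y)$. This is a unitary group preserving $E$. Let $\varphi$ be the ground state of the ball of radius $1-h$. By the triangle inequality, both $\varphi$ and $\mathsf T_h\varphi$ lie in $\mathcal D$. By scaling, both have energy $(1-h)^{-2}\lambda$. By (2), both are within $C\sqrt h$ of $\psi$ in the energy norm. Hence $E(\mathsf T_h\psi-\psi)\le Ch$.

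By (F2), $\|(\mathsf T_h-1)w\|\le C|h|^{1/3}E(w)^{1/2}$ for $w$ supported in a fixed ball. Thus $\|(\mathsf T_h-1)^2\psi\|\le Ch^{5/6}$.

For $w\in\mathcal D$, consider the bounded function $c(\tau)=\langle\mathsf T_\tau\psi,w\rangle$. Its third differences with step $h$ are at most
$$\|(\mathsf T_h-1)^2\psi\|\,\|(\mathsf T_{-h}-1)w\|\le Ch^{7/6}E(w)^{1/2}.$$
Since $\frac76>1$, the characterization of Hölder spaces by finite differences gives $c\in C^1$ and $|c'|\le CE(w)^{1/2}$.

For $w=\psi$ the function $c$ is even, so $\|\mathsf T_h\psi-\psi\|^2=2-2c(h)=o(h)$. Now apply (4) to $\mathsf T_h\psi$, divide by $h$, and let $h\to0$. The left side tends to $-\int(v^Rf)\psi^2$. The right side tends to $2c'(0)$, taken with $w=w_f$. By (3) this proves (16). ∎
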